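\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corr}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\titleformat{\subsubsection}[runin]{\itshape}{\thesubsubsection}{5pt}{}[\ --]
\renewcommand{\thesubsubsection}{(\alph{subsubsection})}

\newcommand{\SK}{SK}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
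\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}

\title{Reducing the period without changing $\SK_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The index of a central simple algebra $A$ does not change if one replaces $A$ by another generator of the same subgroup of the Brauer group, nor if one generically lowers the period of $A$ while keeping its prime factors. We extend these two facts about $K_0(A)$ to higher $K$-groups, in any characteristic.

We prove that generic reduction of the period changes neither the reduced Whitehead group $\SK_1(A)$ nor the set of constants which are reduced norms. For algebras of odd index, this reaches square-free period. At the prime $2$, our proof stops at period $4$.

We also prove that two algebras generating the same subgroup of the Brauer group have isomorphic groups $K_n$ after localisation at any prime, for every $n$.
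\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 19B99 (16K50, 19E08, 14C25)\\
\textit{Keywords:} Reduced Whitehead group -- Period and index -- Severi-Brauer varieties -- Adams operations

\section{Introduction} \label{sec:intro}

The index of a central simple algebra $A$ over a field $k$ describes the group $K_0(A)$, and it ignores much of the Brauer class. First, $\ind(A^{\otimes a})=\ind(A)$ if $a$ is prime to the index. Second, let $K$ be the function field of the Severi-Brauer variety of $A^{\otimes r}$. By Amitsur's theorem, $A_K$ has period $\gcd(r,\per(A))$ \cite{amitsur}. Schofield and Van den Bergh proved that nevertheless $\ind(A_K)=\ind(A)$ as soon as every prime factor of $\ind(A)$ divides $r$ \cite{svdb}. This is the standard way of producing division algebras of small period and large index.

One can ask whether both statements hold for the higher $K$-groups. The first case of interest is the \textit{reduced Whitehead group} $\SK_1(A)$, the kernel of the reduced norm $K_1(A)\to k^\times$. It vanishes in square-free index \cite{wang}, but not in general \cite{platonov}. Baek and Merkurjev recently proved Suslin's conjecture \cite{suslin} that in all other indices it is non-zero over some field extension \cite{baekmerk}. So a field extension which preserves the index can very well change $\SK_1$.

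The first statement holds for $K_1$, because Merkurjev and Suslin described this group in terms of the splitting fields of $A$ \cite{merksus}. Kahn and Levine constructed a spectral sequence converging to $K_\ast(A)$ whose terms only depend on the subgroup generated by $[A]$ \cite{kahnlevine}, but its differentials depend on $[A]$ itself. As for the second statement, the closest result we know is in degree $4$, where Merkurjev passes to the conic of $A^{\otimes 2}$ to extend Rost's theorem on biquaternion algebras \cite{merkinv}.

Our main result concerns the second statement. We call an integer $r>0$ \textit{admissible for $A$} if it is divisible by every prime factor of $\ind(A)$, and by $4$ if $\ind(A)$ is even.

\begin{thm} \label{thm:period}
Let $A$ be a central simple algebra over a field $k$ and let $r$ be admissible for $A$. Let $Z$ be the Severi-Brauer variety of an algebra Brauer-equivalent to $A^{\otimes r}$, and set $K=k(Z)$. Then the sequence
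\[ 0\to K_1(A)\to K_1(A_K)\overset{\partial}{\longrightarrow} \bigoplus_{z\in Z^{(1)}}K_0(A_{k(z)}) \]
is exact. In particular,
\[ \SK_1(A)\overset{\sim}{\longrightarrow}\SK_1(A_K)\qquad\text{and}\qquad \Nrd(A^\times)=k^\times\cap \Nrd(A_K^\times). \]
\end{thm}

For the first statement, we treat all degrees at once.

\begin{thm} \label{thm:amitsur}
Let $A$ and $B$ be central simple $k$-algebras whose classes generate the same subgroup of $\Br(k)$. Then for every $n\geq 0$ and every prime $\ell$,
\[ K_n(A)\otimes\Zb_{(\ell)}\cong K_n(B)\otimes \Zb_{(\ell)}. \]
In particular, $K_n(A)$ and $K_n(B)$ have isomorphic torsion subgroups and isomorphic quotients modulo any positive integer.
\end{thm}

Both proofs use the Adams operations of the Severi-Brauer variety of $A$. In topology, it is well known that the $a$-th Adams operation of twisted $K$-theory multiplies the twist by $a$ \cite{atiyahsegal}. Theorem \ref{thm:amitsur} is the algebraic counterpart of this idea (Section \ref{sec:amitsur}). On $Z$, the algebras $A$ and $A^{\otimes(1+r)}$ become equivalent, so that the $(1+r)$-th operation turns into an endomorphism. Modulo the primes dividing the index, this endomorphism behaves as the line bundle $\Ocal(-1)$, which in general does not exist on $Z$. This allows us to imitate the evaluation at a rational point (Section \ref{sec:period}).

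These questions are natural analogues of the classical theorems, rather than named conjectures, and our answers have two limits. We do not prove Theorem \ref{thm:period} for even index and $r\equiv 2 \bmod 4$, except when $Z$ is a conic (Remark \ref{rem:two}). And in Theorem \ref{thm:amitsur}, we do not claim an isomorphism before localisation.

\subsubsection*{Notations}
We use the following conventions.
\begin{itemize}
\item Schemes are separated, noetherian and of finite dimension. Products are taken over $k$. The set of points of codimension $j$ of a scheme $T$ is $T^{(j)}$.
\item $K$-groups are written additively.
\item If $T$ is a regular $k$-scheme and $W\subset T$ is closed, $K_n^W(T,A)$ is the $n$-th $K$-group of coherent left $\Ocal_T\otimes_kA$-modules supported on $W$. It is also the $K$-group of perfect complexes of such modules with support in $W$. We drop $W$ if $W=T$, and $A$ if $A=k$.
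\item $F^jK_n(T,A)$ is the union of the images of the groups $K^W_n(T,A)$ with $W$ of codimension at least $j$.
\item For a field extension $F$ of $k$, we identify $K_0(A_F)$ with $\ind(A_F)\Zb$ by the reduced dimension. Base extension on $K_0$ is then an inclusion.
\end{itemize}

\section{Existing tools and results} \label{sec:recall}

In this section, we state the known results on which the proofs rely.

\subsection{$K$-theory of central simple algebras} \label{sec:ktheory}

\subsubsection{The group $K_1$}
The map $A^\times\to K_1(A)$ is surjective and $\SK_1(A)$ is killed by $\ind(A)$ \cite[\S\S 20, 23]{draxl}. If $L$ is a finite extension of $k$ splitting $A$, there is a norm map $L^\times=K_1(A_L)\to K_1(A)$, whose composition with $\Nrd$ is the field norm. The images of these maps generate $K_1(A)$, since each element of a division algebra lies in a maximal subfield.

\subsubsection{The coniveau filtration}
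Let $T$ be a smooth $k$-variety. Localisation and d\'evissage give a spectral sequence
\begin{equation} \label{eq:bgq}
E_1^{j,-j-n}=\bigoplus_{t\in T^{(j)}}K_n(A_{k(t)})\ \Longrightarrow\ K_n(T,A),
\end{equation}
whose abutment is filtered by the groups $F^j$ \cite[\S 7]{quillen}. The differential $\partial$ from the $K_1$-terms to the $K_0$-terms is $x\mapsto \dv(\Nrd(x))$, as one checks over a separable splitting field.

\begin{lemma} \label{lem:filtration}
Let $\Theta$ be a family of endomorphisms of the groups $K_n^W(T,A)$ and $K_n^{\{t\}}(\spec \Ocal_{T,t},A)$, compatible with enlarging supports and with localisation. Suppose $\Theta=0$ on $K_n^{\{t\}}(\spec\Ocal_{T,t},A)$ for all $t\in T^{(j)}$. Then $\Theta$ sends $F^jK_n(T,A)$ into $F^{j+1}K_n(T,A)$.
\end{lemma}

\begin{proof}
Take $y\in K_n^W(T,A)$ with $W$ of codimension at least $j$. Then $\Theta(y)$ vanishes at all points of $W\cap T^{(j)}$. By the localisation sequence, it comes from a closed subset of codimension at least $j+1$.
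\end{proof}

\subsection{Severi-Brauer varieties} \label{sec:sb}

Let $d=\deg(A)$ and $X=\SB(A)$. Denote by $I$ the tautological bundle of right ideals on $X$. If $A=\operatorname{End}(V)$, then $X=\Pb(V)$ and $I=\Ocal(-1)\otimes V^\vee$. For $i\geq 0$, the functor $M\mapsto I^{\otimes i}\otimes_{A^{\otimes i}}M$ induces maps $u_i$ on $K$-groups.

\begin{thm}[Quillen {\cite[\S 8]{quillen}}, Panin \cite{panin}] \label{thm:quillen}
For any central simple $k$-algebra $C$, the maps $u_i$ give an isomorphism
\[ \bigoplus_{i=0}^{d-1}K_n(A^{\otimes i}\otimes C)\overset{\sim}{\longrightarrow}K_n(X,C). \]
\end{thm}

By construction, the maps $u_i$ commute with the norms of finite field extensions. We also need that for any field extension $F$ of $k$, the degree is an isomorphism
\begin{equation} \label{eq:chzero}
\CH_0(X_F)\overset{\sim}{\longrightarrow}\ind(A_F)\Zb.
\end{equation}
This is due to Panin; see \cite{merksus} or \cite[Cor. 7.3]{chernmerk}.

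Recall finally that the Brauer obstruction to descending $\Ocal(1)$ to $X$ is $[A]$, up to a universal sign. A Severi-Brauer scheme which carries a line bundle restricting to $\Ocal(-1)$ on the geometric fibres is a projective bundle, with this line bundle as tautological bundle.

\subsection{Adams operations} \label{sec:adams}

For a regular scheme $T$, a closed subset $W$ and an integer $a\geq 1$, there is an additive operation $\psi^a$ on $K_n^W(T)$. We use the following properties \cite{soule}.
\begin{enumerate}[({A}1)]
\item It commutes with pull-backs and with enlarging supports.
\item For a line bundle $L$ and $y\in K_n(T)$, we have $\psi^a([L]y)=[L]^a\psi^a(y)$. If $f\in K_1(T)$ is the class of a unit, then $\psi^a(f)=af$.
\item Let $\Ocal$ be a regular local ring of dimension $j$ with residue field $F$. Let $Y$ be a smooth projective $\Ocal$-scheme with closed fibre $i:Y_F\to Y$. Then $\psi^a i_\ast=a^j\,i_\ast\psi^a$ as maps $K_n(Y_F)\to K_n^{Y_F}(Y)$.
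\item For a field $F$, the $\gamma$-filtration on $K_n(F)$ is finite, of length bounded in terms of $n$. On its $i$-th graded piece, $\psi^a$ is multiplication by $a^i$.
\end{enumerate}
Here (A3) is the Riemann-Roch theorem without denominators, in the case of a trivial normal bundle.

\begin{lemma} \label{lem:bijective}
For a smooth $k$-variety $T$, the operation $\psi^a$ is bijective on $K_n(T)[1/a]$.
\end{lemma}

\begin{proof}
By (A3) and (A4), one product of operators of the form $\psi^a-a^i$ kills all groups $K_n^{\{t\}}(\spec\Ocal_{T,t})$. By Lemma \ref{lem:filtration}, a power of this product kills $K_n(T)$. So $\psi^a$ is annihilated by an integral polynomial whose constant term is, up to sign, a power of $a$.
\end{proof}

\section{Algebras generating the same subgroup} \label{sec:amitsur}

We first recognise the summands of $K_n(X)$ by an equation which Adams operations respect.

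\subsection{A descent criterion}

Let $p_1,p_2:X\times X\to X$ be the projections and put $\Mcal=\mathcal{H}om_A(p_2^\ast I,p_1^\ast I)$. Over a splitting field, this is the line bundle $\Ocal(-1,1)$. So $p_2$ is a projective bundle with tautological bundle $\Mcal$, and evaluation gives an isomorphism of right $A$-modules
\begin{equation} \label{eq:compare}
\Mcal\otimes p_2^\ast I\cong p_1^\ast I.
\end{equation}

\begin{prop} \label{prop:descent}
For $0\leq i\leq d-1$, the map $u_i$ identifies $K_n(A^{\otimes i})$ with the kernel of
\[ \delta_i:K_n(X)\to K_n(X\times X):y\mapsto p_1^\ast y-[\Mcal]^i\,p_2^\ast y. \]
\end{prop}

\begin{proof}
By Theorem \ref{thm:quillen}, $u_i$ is injective and any $y\in K_n(X)$ can be written uniquely as $y_0+\ldots+y_{d-1}$ with $y_j$ in the image of $u_j$. From \eqref{eq:compare}, we get $p_1^\ast y_j=[\Mcal]^jp_2^\ast y_j$. Hence
\[ \delta_i(y)=\sum_{j\neq i}[\Mcal]^jp_2^\ast y_j+[\Mcal]^ip_2^\ast(y_i-y). \]
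By the projective bundle theorem for $p_2$, this vanishes if and only if $y_j=0$ for all $j\neq i$.
\end{proof}

\subsection{Comparing the $K$-groups}

\begin{prop} \label{prop:power}
For all $a\geq 1$ and $n\geq 0$, the operation $\psi^a$ induces an isomorphism
\[ K_n(A)[1/a]\overset{\sim}{\longrightarrow}K_n(A^{\otimes a})[1/a]. \]
\end{prop}

\begin{proof}
Replacing $A$ by a matrix algebra over it, we can suppose $d>a$. By (A1) and (A2), we have $\psi^a\delta_1=\delta_a\psi^a$. After inverting $a$, the operation $\psi^a$ is bijective on $K_n(X)$ and on $K_n(X\times X)$ by Lemma \ref{lem:bijective}. So it maps $\ker(\delta_1)[1/a]$ isomorphically onto $\ker(\delta_a)[1/a]$, and Proposition \ref{prop:descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amitsur}]
Write $[B]=a[A]$ with $a\geq 1$ prime to $\per(A)$. If $\ell$ divides $a$, it does not divide $\per(A)$, and we replace $a$ by $a+\per(A)$. So we can suppose $a$ is prime to $\ell$ and localise the isomorphism of Proposition \ref{prop:power}. The last statement follows by decomposing torsion groups into primary parts.
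\end{proof}

\section{Reducing the period} \label{sec:period}

Throughout this section, $r$ is admissible for $A$ and $m=1+r$. Let $B$ be Brauer-equivalent to $A^{\otimes r}$, and set $Z=\SB(B)$, $N=\dim(Z)$ and $K=k(Z)$. Over a splitting field of $A$, both $X$ and $Z$ are projective spaces; we denote by $\xi$ and $\zeta$ the classes of their line bundles $\Ocal(-1)$.

As $[B]=r[A]$, the line bundle $\Ocal(r,-1)$ has no Brauer obstruction. It therefore descends to a line bundle $\Lcal$ on $X\times Z$, whose class over a splitting field is $\xi^{-r}\zeta$.

\subsection{A substitute for $\Ocal(-1)$}

\subsubsection{Definition}
Let $T$ be a regular $Z$-scheme, $W\subset T$ a closed subset and $q:X\times T\to T$ the projection. We have maps
\begin{align*}
u&:K_n^W(T,A)\to K_n^{X\times W}(X\times T), & M&\mapsto I\otimes_Aq^\ast M,\\
v&:K_n^{X\times W}(X\times T)\to K_n^W(T,A), & G&\mapsto Rq_\ast(I^\vee\otimes G).
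\end{align*}
Pulling back $\Lcal$ to $X\times T$, we define an endomorphism of $K_n^W(T,A)$ by
\[ \Xi(y)=v\bigl([\Lcal]\cdot\psi^m(u(y))\bigr). \]
It commutes with pull-backs along $Z$-morphisms and with enlarging supports. This follows from (A1) and base change for the flat projective morphism $q$.

Suppose $T$ is a scheme over a splitting field of $A$, and identify $K_n(T,A)$ with $K_n(T)$ by Morita equivalence. Then $u(y)=\xi\, q^\ast y$ and $v(\xi\, q^\ast y)=y$. Since $\xi^{-r}\zeta\cdot\xi^m=\xi\zeta$, property (A2) gives
\begin{equation} \label{eq:split}
\Xi(y)=\zeta\cdot\psi^m(y).
\end{equation}

\subsubsection{Rigidity}
The group $K_1(A)$ does not inject into $K_1$ of a splitting field. Still, natural operations on it can be computed in the split case.

\begin{lemma} \label{lem:rigid}
Let $F$ be a field extension of $k$ and $L$ a finite separable extension of $F$ splitting $A$. Let $\theta$ be a natural endomorphism of the functor $T\mapsto K_1(T,A)$ on smooth affine $F$-schemes, and let $c\in\Zb$. Suppose $\theta(f)=cf$ whenever $T$ is an $L$-scheme and $f\in K_1(T,A)=K_1(T)$ is the class of a unit. Then $\theta$ is multiplication by $c$ on $K_1(A_F)$.
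\end{lemma}

\begin{proof}
Take $x\in A_F^\times$ and put $x(t)=1+t(x-1)$. Let $T\subset\Ab^1_F$ be the open subset where $\Nrd(x(t))\neq 0$; it contains $0$ and $1$. Consider
\[ \varepsilon=\theta([x(t)])-c\,[x(t)]\in K_1(T,A). \]
As $T_L$ is open in $\Ab^1_L$, the group $K_1(T_L)$ consists of classes of units. Hence $\varepsilon_L=0$. Localisation and homotopy invariance give an exact sequence
\[ K_1(A_F)\to K_1(T,A)\to\bigoplus_{P\in\Ab^1_F\setminus T}K_0(A_{F(P)}). \]
Base extension to $L$ is injective on the last group, so $\varepsilon$ comes from $K_1(A_F)$. Its value at $0$ is trivial. Therefore its value at $1$, which is $\theta([x])-c[x]$, is trivial too.
\end{proof}

\subsubsection{Action on the coniveau filtration}
We can now read off the weights of $\Xi$.

\begin{prop} \label{prop:weights}
The operator $\Xi-m^{j+1}$ sends $F^jK_1(Z,A)$ into $F^{j+1}K_1(Z,A)$.
\end{prop}

\begin{proof}
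Take $z\in Z^{(j)}$ and $F=k(z)$, and view $F$-schemes as $Z$-schemes. If $L$ is an extension of $F$ splitting $A$, the pull-back of $\zeta$ to $\spec(L)$ is $1$. By \eqref{eq:split} and (A2), $\Xi$ is then multiplication by $m$ on the units of any smooth $L$-scheme. Lemma \ref{lem:rigid} shows that $\Xi=m$ on $K_1(A_F)$.

The d\'evissage isomorphism $i_\ast:K_1(A_F)\to K_1^{\{z\}}(\spec\Ocal_{Z,z},A)$ commutes with $u$, with $v$ and with multiplication by $[\Lcal]$. So (A3), applied to $Y=X\times\spec\Ocal_{Z,z}$, gives
\[ \Xi\, i_\ast=m^j\,i_\ast\,\Xi=m^{j+1}i_\ast. \]
We conclude by Lemma \ref{lem:filtration}.
\end{proof}

\subsection{Injectivity}

\begin{prop} \label{prop:injective}
The map $K_1(A)\to K_1(A_K)$ is injective.
\end{prop}

\begin{proof}
Put
\[ \Theta=\prod_{j=1}^N(\Xi-m^{j+1}). \]
By Proposition \ref{prop:weights}, $\Theta$ kills $F^1K_1(Z,A)$. For a smooth affine $k$-scheme $T$, let $\pi:Z\times T\to T$ be the projection. Then $\theta=\pi_\ast\Theta\,\pi^\ast$ is a natural endomorphism of $K_1(T,A)$.

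We compute $\theta$ when $T$ is a scheme over a splitting field of $A$. Let $R=K_0(\Pb^N)=\Zb[\zeta]/(\zeta-1)^{N+1}$, with Euler characteristic $\chi:R\to\Zb$. Define an additive map $S:R\to R$ by $S(g(\zeta))=\zeta\, g(\zeta^m)$. For the class $f$ of a unit on $T$ and for $g\in R$, \eqref{eq:split} and (A2) give $\Xi(g\cdot\pi^\ast f)=mS(g)\cdot\pi^\ast f$. By the projection formula, $\theta(f)=cf$ with
\[ c=\chi\Bigl(\prod_{j=1}^N(mS-m^{j+1})(1)\Bigr). \]
Lemma \ref{lem:rigid} shows that $\theta$ is multiplication by $c$ on $K_1(A)$.

We claim $c$ is prime to $\ind(A)$. Let $p$ be a prime factor of $\ind(A)$, put $w=\zeta-1$, and compute in $R/pR$. We have $\zeta^p=1+w^p$, and $\zeta^4=1+w^4$ if $p=2$. As $r$ is admissible, it follows that $\zeta^r\equiv 1$ and $\zeta^m-1\equiv w$ modulo $w^3$. Hence for all $i\geq 0$,
\[ S(w^i)\equiv w^i+w^{i+1}\mod w^{i+2}. \]
So $(S-1)^N(1)=w^N$ in $R/pR$. Now $m\equiv 1\bmod p$, and $(-w)^N$ is the class of a rational point. Thus $c\equiv(-1)^N\bmod p$, which proves the claim.

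Finally, take $x\in K_1(A)$ with $x_K=0$. Then $\pi^\ast x\in F^1K_1(Z,A)$, so that $cx=\theta(x)=0$. On the other hand, $x\in\SK_1(A)$ is killed by $\ind(A)$. Hence $x=0$.
\end{proof}

\subsection{Surjectivity}

The obstructions to extending an unramified element of $K_1(A_K)$ to $Z$ lie in the terms $E_2^{j,-j}$ of \eqref{eq:bgq} for $T=Z$. We compute these terms by lifting cycles to $X\times Z$. The projection $X\times T\to T$ and the divisibility of the degrees of cycles on $X$ also play a central role in \cite{baekmerk}; here we only need curves.

\subsubsection{Twisted Chow groups}
For $0\leq e\leq N$, write $\CH_e(Z,A)=E_2^{N-e,e-N}$. Explicitly, this is the group
\[ \bigoplus_{\dim(W)=e}\ind(A_{k(W)})\Zb\cdot[W] \]
modulo the cycles $\dv(\Nrd(x))$, for $x\in A_{k(W')}^\times$ and $\dim(W')=e+1$. Here $W$ and $W'$ run through the closed subvarieties of $Z$.

The push-forward of cycles along $q:X\times Z\to Z$ induces a surjection
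\begin{equation} \label{eq:push}
q_\ast:\CH_e(X\times Z)\to\CH_e(Z,A).
\end{equation}
Indeed, the degrees of the closed points of $X_{k(W)}$ generate $\ind(A_{k(W)})\Zb$. Moreover, the push-forward of a principal divisor is either zero or the divisor of a norm \cite[Prop. 1.4]{fulton}. This norm is taken from a splitting field of $A$, so it is a reduced norm.

\subsubsection{Vertical cycles}
Call a closed subvariety $V\subset X\times Z$ \textit{vertical} if $\dim q(V)<\dim V$. The vertical subvarieties of dimension $e$ generate a subgroup $\Ver_e\subset\CH_e(X\times Z)$, which is killed by \eqref{eq:push}. Put $\lambda=c_1(\Lcal)$.

\begin{lemma} \label{lem:vertical}
For any prime factor $p$ of $\ind(A)$ and any $e\geq 1$,
\[ \lambda\cdot\Ver_e\subset\Ver_{e-1}+p\,\CH_{e-1}(X\times Z). \]
\end{lemma}

\begin{proof}
Let $V$ be vertical of dimension $e$ and $W=q(V)$. The class $\lambda\cdot[V]$ is supported on $X\times W$, so it is vertical if $\dim(W)<e-1$.

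Suppose $\dim(W)=e-1$ and put $F=k(W)$. The generic fibre of $V\to W$ is a curve $C\subset X_F$. Let $\delta$ be its degree in projective space over an algebraic closure of $F$. The cohomology groups of $I|_C$ and $I^\vee|_C$ are modules over $A_F$, so their dimensions over $F$ are divisible by $d\cdot\ind(A_F)$. By Riemann-Roch,
\[ \chi(I^\vee|_C)-\chi(I|_C)=2d\delta. \]
Hence $\ind(A_F)$ divides $2\delta$. The zero-cycle $\lambda\cdot[C]$ on $X_F$ has degree $r\delta$, which is therefore divisible by $p\cdot\ind(A_F)$. Indeed, if $\ind(A)$ is odd, then $\ind(A_F)$ divides $\delta$ and $p$ divides $r$. If $\ind(A)$ is even, then $2p$ divides $r$.

By \eqref{eq:chzero}, $\lambda\cdot[C]$ is divisible by $p$ in $\CH_0(X_F)$. Taking closures, we find that $\lambda\cdot[V]$ is, modulo $p$, supported on $X\times W'$ for a proper closed subset $W'$ of $W$. All subvarieties of dimension $e-1$ of $X\times W'$ are vertical.
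\end{proof}

\begin{prop} \label{prop:chow}
Let $L$ be a separable splitting field of $A$ of degree $\ind(A)$. For $0\leq e\leq N$, base extension $\CH_e(Z,A)\to\CH_e(Z_L)=\Zb$ is injective.
\end{prop}

\begin{proof}
The map is non-zero, and its kernel $M$ is killed by $\ind(A)$ by the usual norm argument. So $\CH_e(Z,A)\cong\Zb\oplus M$, and it suffices to prove that $\CH_e(Z,A)/p$ is cyclic for every prime factor $p$ of $\ind(A)$.

The projection $X\times Z\to X$ is a projective bundle with tautological bundle $\Lcal$. By \cite[Thm. 3.3]{fulton}, $\CH_e(X\times Z)$ is generated by the classes
\[ \lambda^{i+N-e}\cdot[V\times Z], \]
with $V$ a closed subvariety of $X$ of dimension $i\leq e$. If $i\geq 1$, then $V\times Z$ is vertical. Repeated use of Lemma \ref{lem:vertical} then shows that the class above dies in $\CH_e(Z,A)/p$. By the surjectivity of \eqref{eq:push}, $\CH_e(Z,A)/p$ is thus a quotient of $\CH_0(X)$, which is cyclic by \eqref{eq:chzero}.
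\end{proof}

\subsubsection{Putting the pieces together}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:period}]
The sequence is a complex, and it is exact on the left by Proposition \ref{prop:injective}. Take $y\in K_1(A_K)$ with $\partial(y)=0$. So $y$ lies in the term $E_2^{0,-1}$ of the spectral sequence \eqref{eq:bgq} for $Z$.

Over a splitting field, no non-zero differential reaches the terms $E_s^{j,-j}$ with $s\geq 2$, because the Chow groups of $\Pb^N$ inject into the graded pieces of $K_0(\Pb^N)$. By Proposition \ref{prop:chow}, the same holds over $k$. Hence $E_2^{0,-1}=E_\infty^{0,-1}$, and $y$ comes from $K_1(Z,A)$.

By Theorem \ref{thm:quillen} applied to $Z$, the group $K_1(Z,A)$ is the sum of the groups $K_1(B^{\otimes i}\otimes A)$ for $0\leq i\leq N$. The algebra $B^{\otimes i}\otimes A$ has class $(1+ri)[A]$, and $1+ri$ is prime to $\ind(A)$. So it has the same splitting fields as $A$. By \S \ref{sec:ktheory}, $K_1(Z,A)$ is therefore generated by norms from the groups $K_1(Z_L,A)=K_1(\Pb^N_L)$, where $L$ runs through the finite splitting fields of $A$.

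The image of $K_1(\Pb^N_L)$ in $L(Z)^\times$ is $L^\times$, by the projective bundle theorem. As norms commute with restriction to the generic point, the image of $K_1(Z,A)$ in $K_1(A_K)$ is contained in the image of $K_1(A)$. This proves exactness.

If $y\in K_1(A_K)$ has reduced norm in $k^\times$, then $\partial(y)=\dv(\Nrd(y))=0$. So $y$ comes from a unique element of $K_1(A)$, which has the same reduced norm. This gives the last two statements.
\end{proof}

\begin{rem} \label{rem:two}
The condition that all prime factors of $\ind(A)$ divide $r$ cannot be dropped. If it fails, then $\ind(A_K)<\ind(A)$. For a variable $t$, the element $t^{\ind(A_K)}$ is then a reduced norm over $K(t)$. It is not one over $k(t)$, as its $t$-adic valuation is not divisible by $\ind(A)$.

We do not know whether the divisibility by $4$ is necessary. It is not when $Z$ is a conic. In that case $c=-m^2$ in the proof of Proposition \ref{prop:injective}, and Proposition \ref{prop:chow} is not needed since $\dim(Z)=1$. In higher dimension, both arguments use that $4$ divides $r$.
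\end{rem}

\subsection{Consequences}

For an integer $n>0$, let $r(n)$ be the product of the odd primes dividing $n$, multiplied by $4$ if $n$ is even. So $r(\ind(A))$ is the smallest integer admissible for $A$.

\begin{corr} \label{cor:realise}
Let $A$ be a central simple $k$-algebra of index $n$. There is a field extension $K$ of $k$ such that $A_K$ has index $n$ and period dividing $r(n)$, and such that $\SK_1(A)\to\SK_1(A_K)$ is an isomorphism. In particular, for an odd prime $p$, every reduced Whitehead group of an algebra of index $p^s$ is that of an algebra of index $p^s$ and period dividing $p$.
\end{corr}

\begin{proof}
Apply Theorem \ref{thm:period} with $r=r(n)$. The statements on the period and the index are those recalled in \S \ref{sec:intro}.
\end{proof}

\begin{corr}
Suppose given homomorphisms $\rho_A:\SK_1(A)\to H(A)$ for all central simple algebras $A$ of index $n$ over extensions of $k$, with $H$ and $\rho$ functorial for field extensions preserving the index. If $\rho_A$ is injective whenever $\per(A)$ divides $r(n)$, then it is injective for all these algebras.
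\end{corr}

\begin{proof}
With $K$ as in Corollary \ref{cor:realise}, the kernel of $\rho_A$ embeds in the kernel of $\rho_{A_K}$.
\end{proof}

\begin{rem}
Theorem \ref{thm:period} also computes $\SK_1$ for the generic algebras of prime period. Let $p$ be an odd prime and $A$ a division algebra of degree $p^s$ over a number field, with $s\geq 2$. Over $K=k(\SB(A^{\otimes p}))$, it becomes an indecomposable division algebra of degree $p^s$ and period $p$ \cite{karpenko}. Since $\SK_1(A)=0$ over number fields \cite{wang}, we get $\SK_1(A_K)=0$.
\end{rem}

\begin{thebibliography}{SVdB}

\bibitem[Ami]{amitsur}
Shimshon Amitsur.
Generic splitting fields of central simple algebras.
{\em Ann. of Math. (2)}, 62:8--43, 1955.

\bibitem[AS]{atiyahsegal}
Michael Atiyah and Graeme Segal.
Twisted $K$-theory and cohomology.
In {\em Inspired by S. S. Chern}, volume 11 of {\em Nankai Tracts Math.}, pages 5--43. World Scientific, 2006.

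\bibitem[BM]{baekmerk}
Sanghoon Baek and Alexander Merkurjev.
Suslin's conjecture on the group $\SK_1$ of a central simple algebra.
Preprint, arXiv:2612.28954, 2026.

\bibitem[CM]{chernmerk}
Vladimir Chernousov and Alexander Merkurjev.
Connectedness of classes of fields and zero-cycles on projective homogeneous varieties.
{\em Compos. Math.}, 142:1522--1548, 2006.

\bibitem[Dra]{draxl}
Peter Draxl.
{\em Skew Fields}, volume 81 of {\em London Math. Soc. Lecture Note Ser.}
Cambridge University Press, 1983.

\bibitem[Ful]{fulton}
William Fulton.
{\em Intersection Theory}.
Springer-Verlag, second edition, 1998.

\bibitem[Kar]{karpenko}
Nikita Karpenko.
Torsion in $\CH^2$ of Severi-Brauer varieties and indecomposability of generic algebras.
{\em Manuscripta Math.}, 88:109--117, 1995.

\bibitem[KL]{kahnlevine}
Bruno Kahn and Marc Levine.
Motives of Azumaya algebras.
{\em J. Inst. Math. Jussieu}, 9:481--599, 2010.

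\bibitem[Mer]{merkinv}
Alexander Merkurjev.
Invariants of algebraic groups.
{\em J. reine angew. Math.}, 508:127--156, 1999.

\bibitem[MS]{merksus}
Alexander Merkurjev and Andrei Suslin.
The group of $K_1$-zero-cycles on Severi-Brauer varieties.
{\em Nova J. Algebra Geom.}, 1:297--315, 1992.

\bibitem[Pan]{panin}
Ivan Panin.
On the algebraic $K$-theory of twisted flag varieties.
{\em $K$-Theory}, 8:541--585, 1994.

\bibitem[Pla]{platonov}
Vladimir Platonov.
The Tannaka-Artin problem and reduced $K$-theory.
{\em Math. USSR Izv.}, 10:211--243, 1976.

\bibitem[Qui]{quillen}
Daniel Quillen.
Higher algebraic $K$-theory I.
In {\em Algebraic $K$-theory I}, volume 341 of {\em Lecture Notes in Math.}, pages 85--147. Springer-Verlag, 1973.

\bibitem[Sou]{soule}
Christophe Soul\'e.
Op\'erations en $K$-th\'eorie alg\'ebrique.
{\em Canad. J. Math.}, 37:488--550, 1985.

\bibitem[Sus]{suslin}
Andrei Suslin.
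$\SK_1$ of division algebras and Galois cohomology.
In {\em Algebraic $K$-theory}, volume 4 of {\em Adv. Soviet Math.}, pages 75--99. Amer. Math. Soc., 1991.

\bibitem[SVdB]{svdb}
Aidan Schofield and Michel Van den Bergh.
The index of a Brauer class on a Brauer-Severi variety.
{\em Trans. Amer. Math. Soc.}, 333:729--739, 1992.

\bibitem[Wan]{wang}
Shianghaw Wang.
On the commutator group of a simple algebra.
{\em Amer. J. Math.}, 72:323--334, 1950.

\end{thebibliography}

\end{document}
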